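\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rfour}{\rho_{\mathbf{4},3}}
\newcommand{\rthree}{\rho_{\mathbf{3},2}}
\newcommand{\rone}{\rho_{\mathbf{1},2}}
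\newcommand{\rdiag}{\pi\circ\rho_{\mathbf{4},3}}
\newcommand{\tfour}{\theta_{\mathbf{4},3}}
\newcommand{\tthree}{\theta_{\mathbf{3},2}}
\newcommand{\tone}{\theta_{\mathbf{1},2}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\title[Selmer groups in Dasgupta's factorization]{On the Selmer groups in Dasgupta's factorization:\\ a proof with two minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

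\begin{document}

\begin{abstract}
Dasgupta factored the restriction to the diagonal of a $3$-variable Rankin--Selberg $p$-adic $L$-function. Palvannan proved the matching factorization for Selmer groups, together with a specialization theorem that carries a divisibility in the $3$-variable main conjecture to the diagonal. We give short proofs of both of his theorems. The algebraic side of the main conjecture is written as the divisor of a quotient of two minors, and the same two minors serve before and after specialization. The argument uses no result on pseudo-null submodules and no prime ideal of height two. It also shows that this divisor is principal, which removes a hypothesis on the divisor class group from the specialization theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Motivation: From Gross and Greenberg to Dasgupta and Palvannan}

A family of Galois representations may become a direct sum along a locus where its $p$-adic $L$-function has no interpolation property. One still expects the $p$-adic $L$-function to factor there. Gross \cite{Gross} established the first case: on the cyclotomic line, Katz's $p$-adic $L$-function is a product of two Kubota--Leopoldt $p$-adic $L$-functions. Greenberg \cite{Gr82} supplied the algebraic counterpart, which has two parts. A \emph{factorization theorem} splits the characteristic ideal attached to the cyclotomic line. A \emph{specialization theorem} relates that ideal to the characteristic ideal in two variables.

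Dasgupta \cite{Das} proved an analogue of Gross's formula for the Rankin--Selberg product of a Hida family with its dual, and Palvannan \cite{Pal} proved analogues of both of Greenberg's theorems. In this setting specialization is the harder part. The coefficient rings are normal but need not be regular, and over such rings the divisor of a module can specialize badly. This paper reproves Palvannan's two theorems in their full generality.

\section*{Main results on factorization and specialization}

Our setup is that of \cite{Pal}. Let $p\geq 5$ be a prime. Let $F$ be a Hida family with coefficients in a normal local domain $R$, finite over $\Z_p[[x]]$, and let $\cO$ be the integral closure of $\Z_p$ in $R$. Fix a finite set $\Sigma$ of places of $\Q$ that contains $p$, $\infty$, the primes dividing the level of $F$, and at least one finite prime $l\neq p$. Put $\Sigma_0=\Sigma\setminus\{p\}$, and write $G_\Sigma$ for the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. The residual representation of $F$ is assumed to be absolutely irreducible and $p$-distinguished. Consequently the Galois representation $\rho_F$, which is odd, acts on a free $R$-module $L_F$ of rank $2$, and the decomposition group at $p$ preserves the ordinary line $\Fil^+L_F$, a direct summand of rank $1$.

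Let $T=R\,\widehat\otimes_{\cO}R$, with structure maps $i_1,i_2\colon R\to T$. As in \cite{Pal}, it is part of the setup that $T$ is a normal complete local domain, finite over $\Z_p[[x_1,x_2]]$. Multiplication is a surjection $\pi\colon T\to R$ whose kernel has height one. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$, and let $\kappa\colon G_\Sigma\to\Gamma\subset\Z_p[[\Gamma]]^\times$ be the tautological character. We also write $\pi$ for the induced map $T[[\Gamma]]\to R[[\Gamma]]$, and $\ker(\pi)$ will mean the kernel of this map. Fix a character $\chi\colon G_\Sigma\to\cO^\times$ of finite order. The representations of interest are
\begin{align*}
\rfour&=\Hom_T(L_F\otimes_{i_1}T,\ L_F\otimes_{i_2}T)(\chi)\otimes\kappa^{-1}&&\text{over }T[[\Gamma]],\\
\rthree&=\Ad^0(L_F)(\chi)\otimes\kappa^{-1}&&\text{over }R[[\Gamma]],\\
\rone&=R(\chi)\otimes\kappa^{-1}&&\text{over }R[[\Gamma]].
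\end{align*}
They satisfy
\begin{equation}\label{eq:sum}
\rdiag\cong\rthree\oplus\rone .
\end{equation}
Their primitive $p$-adic $L$-functions $\tfour$, $\tthree$, $\tone$ lie in the fraction fields of the respective rings. In the notation of \cite{Pal}, Dasgupta's formula reads as follows.

\begin{Theorem}[Dasgupta \cite{Das}]\label{thm:das}
$\pi(\tfour)=\tthree\,\tone$.
\end{Theorem}

Let $\rho$ be one of $\rfour$, $\rdiag$, $\rthree$, $\rone$. It has a discrete module $D_\rho$, a non-primitive Selmer group $\Sel_\rho(\Q)$, and local factors $\Loc(\nu,\rho)$ for $\nu\in\Sigma_0$. The definitions are recalled in \S\ref{sec:setup} and \S\ref{sec:fil}. When $\Sel_\rho(\Q)^\vee$ is torsion, put
\begin{equation}\label{eq:Delta}
\Delta(\rho)=\Div\big(\Sel_\rho(\Q)^\vee\big)-\Div\big(H^0(G_\Sigma,D_\rho)^\vee\big).
\end{equation}
We prove the following two theorems.

\begin{Theorem}[Factorization]\label{thm:fac}
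The $R[[\Gamma]]$-module $\Sel_{\rdiag}(\Q)^\vee$ is torsion if and only if
\begin{equation}\label{adtor}\tag{AD-TOR}
\Sel_{\rthree}(\Q)^\vee\text{ is a torsion $R[[\Gamma]]$-module.}
\end{equation}
In that case
\[
\Div\big(\Sel_{\rdiag}(\Q)^\vee\big)=\Div\big(\Sel_{\rthree}(\Q)^\vee\big)+\Div\big(\Sel_{\rone}(\Q)^\vee\big).
\]
Moreover $\Loc(\nu,\rdiag)\cong\Loc(\nu,\rthree)\oplus\Loc(\nu,\rone)$ for every $\nu\in\Sigma_0$.
\end{Theorem}

\begin{Theorem}[Specialization]\label{thm:spec}\leavevmode
\begin{enumerate}
\item[(a)] The $R[[\Gamma]]$-module $\Sel_{\rdiag}(\Q)^\vee$ is torsion if and only if $\ker(\pi)$ lies outside the support of $\Sel_{\rfour}(\Q)^\vee$.
\item[(b)] Assume the equivalent conditions in \textup{(a)}, and assume that over $T[[\Gamma]]$
\begin{equation}\label{ES}\tag{ES}
\Div(\tfour)+\sum_{\nu\in\Sigma_0}\Div\big(\Loc(\nu,\rfour)^\vee\big)\ \geq\ \Delta(\rfour).
\end{equation}
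Then over $R[[\Gamma]]$
\begin{equation}\label{eq:ESpi}
\Div\big(\pi(\tfour)\big)+\sum_{\nu\in\Sigma_0}\Div\big(\Loc(\nu,\rdiag)^\vee\big)\ \geq\ \Delta(\rdiag).
\end{equation}
\item[(c)] Under the assumptions of \textup{(b)}, \eqref{ES} is an equality if and only if \eqref{eq:ESpi} is one.
\item[(d)] Whenever $\Sel_{\rfour}(\Q)^\vee$ is torsion, the divisor $\Delta(\rfour)$ is principal.
\end{enumerate}
\end{Theorem}

Theorem \ref{thm:fac} and parts (a) and (b) of Theorem \ref{thm:spec} are due to Palvannan. He proves (c) under the further hypothesis that $\Delta(\rfour)$ has finite order in the divisor class group. He leaves open whether this hypothesis holds, and (d) shows that it always does.

\section*{Consequences for the main conjectures}

For each of the four representations $\rho$, let $\theta_\rho$ be its $p$-adic $L$-function, where $\theta_{\rdiag}=\pi(\tfour)$. Put
\[
\Def(\rho)=\Div(\theta_\rho)+\sum_{\nu\in\Sigma_0}\Div\big(\Loc(\nu,\rho)^\vee\big)-\Delta(\rho).
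\]
For $\rfour$, $\rthree$ and $\rone$, Greenberg's main conjecture \cite{Gr94} is stated in \cite{Pal} in the form $\Def(\rho)=0$. We adopt this formulation, and we do not revisit its comparison with primitive Selmer groups, which plays no part in Theorems \ref{thm:fac} and \ref{thm:spec}. For $\rone$ the main conjecture is the theorem of Mazur and Wiles \cite{MW}. The inequality \eqref{ES} is the one expected from an Euler system. The inequality $\Def(\rthree)\leq0$ is the one that \cite{Pal} draws, under additional hypotheses, from work of Urban.

\begin{Corollary}
Assume \eqref{adtor} and \eqref{ES}. Then $\Def(\rthree)\geq 0$, and the main conjectures for $\rfour$ and $\rthree$ are equivalent. If also $\Def(\rthree)\leq0$, then both are true.
\end{Corollary}

\begin{proof}
Theorems \ref{thm:das} and \ref{thm:fac} and the decomposition \eqref{eq:sum} give
\[
\Def(\rdiag)=\Def(\rthree)+\Def(\rone)=\Def(\rthree).
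\]
Now apply parts (b) and (c) of Theorem \ref{thm:spec}.
\end{proof}

\subsubsection*{Earlier work}
The proof in \cite{Pal} specializes the Selmer module itself. At each prime of height two containing $\ker(\pi)$, it shows that this module has finite projective dimension and no non-zero pseudo-null submodule, using Greenberg's structure theorems \cite{Gr06,Gr10,Gr16}. It then proves a control theorem and accounts for the $\mathrm{Tor}$ terms that arise.

We specialize a complex instead. That idea is well established: our complex is a Selmer complex in the sense of Nekov\'a\v{r} \cite{Nek}, and the perfectness and base change of such complexes are basic in \cite{Nek} and in the work of Fukaya and Kato \cite{FK}. The closest use of it is by B\"uy\"ukboduk and Sakamoto \cite{BS}. They prove the factorization for CM families of Hilbert modular forms, recover the non-critical algebraic $p$-adic $L$-function as a specialization, and remark that their formalism can be extended to non-CM families. K\"u\c{c}\"uk \cite{Kuc} factors determinants of Selmer complexes for Coleman families. The two trace sequences of \S\ref{sec:facproof} also occur in work on triple products \cite{BC}. The formula for the determinant of a complex in terms of minors is Cayley's; see \cite[Appendix A]{GKZ}.

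What we add is an elementary route to the exact statements of \cite{Pal}. The two terms at $p$ that separate Greenberg's Selmer group from the Selmer complex cancel each other. Hence $\Delta(\rho)$ is the Euler characteristic of the complex, and no $H^0$ has to be computed or assumed to vanish. The complex involves no condition away from $p$, and it can be cut down by hand to three free modules. So we need neither Greenberg's structure theorems nor derived categories, determinant functors or duality for Selmer complexes. The arithmetic results quoted in the proofs of Theorems \ref{thm:fac} and \ref{thm:spec} are those of Tate and Poitou for \emph{finite} Galois modules and, for Theorem \ref{thm:fac} only, Iwasawa's torsion theorem.

\subsubsection*{Outline}
Section \ref{sec:review} contains the definitions and the results of Tate and Poitou. Section \ref{sec:spec} proves a specialization result for general cyclotomic deformations. Section \ref{sec:fac} proves Theorem \ref{thm:fac}. Section \ref{sec:loc} treats the local factors, and Section \ref{sec:final} proves Theorem \ref{thm:spec}.

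\subsubsection*{Terminology}
We write $\cM^\vee$ for the Pontryagin dual of a module, $\widehat\Lambda$ for that of a ring $\Lambda$, and $\cM[\fa]$ for the submodule killed by an ideal $\fa$. At a finite prime $\nu$, the decomposition group, the inertia group and the arithmetic Frobenius are $G_\nu$, $I_\nu$ and $\Frob_\nu$, and $\Gamma_\nu=G_\nu/I_\nu$.

Over a Noetherian normal domain, the divisor of a finitely generated torsion module is $\Div(\cM)=\sum_\fp\mathrm{length}(\cM_\fp)\,\fp$, where $\fp$ runs over the primes of height one. It is additive in exact sequences. An element $z$ of the fraction field lies in the ring exactly when $\Div(z)\geq0$, and is a unit exactly when $\Div(z)=0$. Here $\Div(0)$ is regarded as larger than every divisor. If an endomorphism $\varphi$ of a finitely generated torsion-free module has non-zero determinant over the fraction field, then its cokernel is torsion and
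\begin{equation}\label{eq:det}
\Div(\coker\varphi)=\Div(\det\varphi),
\end{equation}
by the theory of elementary divisors at each prime of height one.

\section{Review of Galois cohomology}\label{sec:review}

\subsection{Cyclotomic deformations and their Selmer groups}\label{sec:setup}
Let $\cR$ be a complete Noetherian normal local domain with finite residue field $k$ of characteristic $p$. The ring $\Lambda=\cR[[\Gamma]]$ has the same properties. Let $\fm$ be its maximal ideal. Let $\cL$ be a free $\cR$-module of rank $d$ with a continuous action of $G_\Sigma$, and let $\Fil^+\cL$ be a $G_p$-stable direct summand of the $\cR$-module $\cL$. Write $d^+$ for the rank of the submodule of $\cL$ fixed by a complex conjugation $c$. We always assume that
\begin{equation}\label{crit}\tag{$p$-critical}
\rank\Fil^+\cL=d^+ .
\end{equation}
Let $\varrho$ be the representation on $\cL\otimes_\cR\Lambda(\kappa^{-1})$. Its discrete modules are
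\[
\cD=D_\varrho=\cL\otimes_\cR\widehat\Lambda(\kappa^{-1}),\qquad
\cD^-=(\cL/\Fil^+\cL)\otimes_\cR\widehat\Lambda(\kappa^{-1}).
\]
Its non-primitive Selmer group and its local factors are
\[
\Sel_\varrho(\Q)=\ker\big(H^1(G_\Sigma,\cD)\to H^1(I_p,\cD^-)\big),\qquad
\Loc(\nu,\varrho)=H^1(I_\nu,\cD)^{\Gamma_\nu}.
\]
As $p$ is odd, the local factor at $\infty$ is zero, and from now on we omit $\infty$ from $\Sigma_0$. We define $\Delta(\varrho)$ by \eqref{eq:Delta}.

\subsection{Results of Tate and Poitou}\label{sec:tate}
Let $\cM$ and $\cN$ be continuous representations of $G_\Sigma$ and $G_p$, respectively, on finite-dimensional $k$-vector spaces.

\smallskip
\noindent(T1) The groups $H^i(G_\Sigma,\cM)$ and $H^i(G_p,\cN)$ are finite and vanish for $i>2$. Their Euler characteristics are
\[
\sum_i(-1)^i\dim H^i(G_\Sigma,\cM)=\dim\cM^{c=1}-\dim\cM,\qquad
\sum_i(-1)^i\dim H^i(G_p,\cN)=-\dim\cN .
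\]
See \cite[(7.1.8), (7.3.1), (8.3.18), (8.3.20), (8.7.4)]{NSW}.

\smallskip
\noindent(T2) Put $\cM'=\Hom(\cM,\mu_p)$. Local duality identifies $H^2(G_\nu,\cM)$ with $H^0(G_\nu,\cM')^\vee$, and the sequence
\[
H^2(G_\Sigma,\cM)\longrightarrow\bigoplus_{\nu\in\Sigma\setminus\{\infty\}}H^2(G_\nu,\cM)\longrightarrow H^0(G_\Sigma,\cM')^\vee
\]
is exact. The second map is dual to the inclusions $H^0(G_\Sigma,\cM')\subset H^0(G_\nu,\cM')$. See \cite[(7.2.6), (8.6.10)]{NSW}.

\smallskip
In (T2) the summand at $l$ already maps onto the last term. So any class at $p$ can be combined with a class at $l$ to give an element of the kernel of the second map. Therefore
\begin{equation}\label{eq:onto}
H^2(G_\Sigma,\cM)\longrightarrow H^2(G_p,\cM)\quad\text{is surjective.}
\end{equation}

\section{Specializing the divisor of a Selmer group}\label{sec:spec}

\subsection{A complex with three terms}
Let $\cC=\cC_\varrho$ be the complex of $\Lambda$-modules built from continuous cochains by
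\[
\cC^i=C^i(G_\Sigma,\cD)\oplus C^{i-1}(G_p,\cD^-),\qquad \partial(x,y)=(\partial x,\ \res(x)-\partial y).
\]
Here $\res$ restricts to $G_p$ and projects to $\cD^-$. There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i(\cC)\to H^i(G_\Sigma,\cD)\to H^i(G_p,\cD^-)\to H^{i+1}(\cC)\to\cdots .
\end{equation}
For an ideal $\fa$ of $\Lambda$, the subcomplex $\cC[\fa]$ is obtained by the same construction from $\cD[\fa]$ and $\cD^-[\fa]$.

\begin{proposition}\label{prop:complex}
There is a complex of finite free $\Lambda$-modules
\[
\cP\colon\qquad\Lambda^a\xrightarrow{\ u\ }\Lambda^{a+b}\xrightarrow{\ v\ }\Lambda^b,
\]
in homological degrees $2,1,0$, such that $H_i(\cP/\fa\cP)\cong H^i(\cC[\fa])^\vee$ for all $i$ and all ideals $\fa$.
\end{proposition}

\begin{proof}
We follow the usual construction of a minimal injective complex. The module $\widehat\Lambda$ is the injective hull of $k$; see \cite[\S18]{Mat} for the basic facts on injective hulls. Each $\cC^i$ is a direct limit of finite sums of copies of $\widehat\Lambda$. Since $\Lambda$ is Noetherian, $\cC^i$ is injective. Each of its elements is killed by a power of $\fm$, so every direct summand of $\cC^i$ is the injective hull of its $\fm$-torsion.

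Fix $i$. In the $k$-vector space $\cC^i[\fm]$ choose a complement $W$ to the kernel of $\partial$, and let $\cJ\subset\cC^i$ be an injective hull of $W$. The map $\partial$ is injective on $W$, hence on $\cJ$. Thus $\partial\cJ$ is an injective module, and there is a projection $r\colon\cC^{i+1}\to\partial\cJ$. The maps $(\partial|_\cJ)^{-1}r\partial$ and $r$ retract $\cC$ onto the subcomplex $[\cJ\xrightarrow{\sim}\partial\cJ]$, which therefore splits off. In the complementary summand, $\partial$ kills the $\fm$-torsion in degree $i$, because $\partial(\cC^i[\fm])=\partial W\subset\partial\cJ$.

Carry this out for $i=0,1,2,\dots$ in turn, each time in the remaining summand. Each degree is changed at most twice. This writes $\cC$ as the direct sum of a contractible complex and a complex $\cQ$ such that $\cQ[\fm]$ has zero differential. Hence $H^i(\cQ[\fa])=H^i(\cC[\fa])$ for every $\fa$, and
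\[
\cQ^i\cong\widehat\Lambda^{\,n_i},\qquad\text{where } n_i=\dim_k\cQ^i[\fm]=\dim_kH^i(\cC[\fm]).
\]

To find the $n_i$, use \eqref{eq:les} for the finite modules $\cD[\fm]$ and $\cD^-[\fm]$, whose dimensions are $d$ and $d-d^+$. By (T1), the $n_i$ are finite and vanish for $i>3$. Both maps in
\[
H^2(G_\Sigma,\cD[\fm])\to H^2(G_p,\cD[\fm])\to H^2(G_p,\cD^-[\fm])
\]
are surjective, the first by \eqref{eq:onto} and the second because $H^3(G_p,-)$ vanishes. So $n_3=0$. Finally (T1) gives
\[
n_0-n_1+n_2=(d^+-d)+(d-d^+)=0 .
\]
Take $\cP=\cQ^\vee$, so that $\cP/\fa\cP=\cQ[\fa]^\vee$.
\end{proof}

\subsection{Comparison with the Selmer group}
Let $\cP$ be any complex as in Proposition \ref{prop:complex}.

\begin{proposition}\label{prop:compare}
Let $\fp$ be a prime ideal of $\cR$, possibly zero, and let $\fq=\fp\Lambda$. Then $(\Sel_\varrho(\Q)^\vee)_\fq=0$ if and only if $\cP_\fq$ is acyclic. In that case $H_2(\cP)=0$ and
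\[
\Delta(\varrho)=\Div H_1(\cP)-\Div H_0(\cP).
\]
\end{proposition}

\begin{proof}
Put $\cU=H^0(I_p,\cD^-)$. By inflation--restriction, the kernel of $H^1(G_p,\cD^-)\to H^1(I_p,\cD^-)$ is $\cU_{\Gamma_p}=\cU/(\Frob_p-1)\cU$. The Selmer group is the preimage of this kernel in $H^1(G_\Sigma,\cD)$. So \eqref{eq:les} yields an exact sequence
\begin{equation}\label{eq:seven}
0\to H^0(\cC)\to H^0(G_\Sigma,\cD)\to\cU^{\Gamma_p}\to H^1(\cC)\to\Sel_\varrho(\Q)\to\cU_{\Gamma_p}\to H^2(\cC).
\end{equation}
In particular $\Sel_\varrho(\Q)^\vee$ is finitely generated, as the duals of all the other terms are.

Since $p$ is totally ramified in $\Q_\infty$, some $\tau\in I_p$ maps to a topological generator $\gamma$ of $\Gamma$. Let $h\in\cR[X]$ be the characteristic polynomial of $\tau$ on $\cL$. By Cayley--Hamilton, $h(\gamma\tau)$ acts as zero on $\cD$ and on $\cD^-$. Hence $h(\gamma)$ kills $H^0(G_\Sigma,\cD)$ and $\cU$. As $h$ is monic, the image of $h(\gamma)$ in the domain $\Lambda/\fq=(\cR/\fp)[[\gamma-1]]$ is non-zero. Dualizing \eqref{eq:seven} and localizing at $\fq$, we find
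\[
H_0(\cP)_\fq=0,\qquad H_1(\cP)_\fq\cong(\Sel_\varrho(\Q)^\vee)_\fq .
\]
This proves the ``if'' part.

Suppose conversely that $(\Sel_\varrho(\Q)^\vee)_\fq=0$. Then $H_0(\cP)$ and $H_1(\cP)$ have rank zero. The alternating sum of the ranks in $\cP$ is zero, so $H_2(\cP)$ has rank zero too. Being a submodule of $\Lambda^a$, it vanishes. Thus $\cP_\fq$ is acyclic, and the last term of \eqref{eq:seven} is zero. The duals of $\cU_{\Gamma_p}$ and $\cU^{\Gamma_p}$ are the kernel and the cokernel of one endomorphism of the finitely generated torsion module $\cU^\vee$, so they have the same divisor. The formula follows on taking divisors in the dual of \eqref{eq:seven}.
\end{proof}

\subsection{Two minors}
Let $\varpi\colon\cR\to\cR'$ be a surjection onto a normal domain. Extend it to $\Lambda\to\Lambda'=\cR'[[\Gamma]]$, and let $\fq\subset\Lambda$ be the kernel. We give $\varpi\circ\varrho$ the filtration $\Fil^+\cL\otimes_\cR\cR'$.

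\begin{proposition}\label{prop:minors}
The $\Lambda'$-module $\Sel_{\varpi\circ\varrho}(\Q)^\vee$ is torsion if and only if $(\Sel_\varrho(\Q)^\vee)_\fq=0$. In that case there are $\alpha,\beta\in\Lambda\setminus\fq$ such that
\[
\Delta(\varrho)=\Div(\alpha/\beta),\qquad\Delta(\varpi\circ\varrho)=\Div\big(\varpi(\alpha)/\varpi(\beta)\big).
\]
\end{proposition}

\begin{proof}
Since $\widehat\Lambda[\fq]=\widehat{\Lambda'}$, we have $\cC_{\varpi\circ\varrho}=\cC_\varrho[\fq]$. So $\cP'=\cP/\fq\cP$ is a complex as in Proposition \ref{prop:complex} for $\varpi\circ\varrho$. By Proposition \ref{prop:compare}, the first assertion says that $\cP\otimes\Frac(\Lambda')$ is acyclic if and only if $\cP_\fq$ is. If $\cP_\fq$ is acyclic then it is split, and so it stays acyclic over the residue field $\Frac(\Lambda')$.

Now suppose that $\cP\otimes\Frac(\Lambda')$ is acyclic. Then some $b\times b$ minor of $v$ lies outside $\fq$. After permuting a basis, write $\Lambda^{a+b}=\Lambda^a\oplus\Lambda^b$, and accordingly $u=(u_1,u_2)$ and $v=(v_1,v_2)$, in such a way that $\beta=\det v_2\notin\fq$. Put $\alpha=\det u_1$. We have a termwise split exact sequence of complexes
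\[
0\longrightarrow[\Lambda^b\xrightarrow{v_2}\Lambda^b]\longrightarrow\cP\longrightarrow[\Lambda^a\xrightarrow{u_1}\Lambda^a]\longrightarrow0,
\]
with the first complex in degrees $1,0$ and the third in degrees $2,1$. The first two are acyclic over $\Frac(\Lambda')$. Hence so is the third, which means that $\alpha\notin\fq$. Both outer complexes are then acyclic over $\Lambda_\fq$, and so is $\cP_\fq$.

As $u_1$ and $v_2$ are injective, the homology sequence is
\[
0\to H_1(\cP)\to\coker u_1\to\coker v_2\to H_0(\cP)\to0 .
\]
By \eqref{eq:det} and Proposition \ref{prop:compare}, $\Delta(\varrho)=\Div(\alpha)-\Div(\beta)$. The same computation applies to $\cP'$, since $\varpi(\alpha)$ and $\varpi(\beta)$ are non-zero.
\end{proof}

\section{Theorem \ref{thm:fac}}\label{sec:fac}

\subsection{The filtrations in Dasgupta's setting}\label{sec:fil}
The Selmer group of $\rfour$ is defined by the direct summand $\Hom_T(L_F\otimes_{i_1}T,\ \Fil^+L_F\otimes_{i_2}T)(\chi)$, and that of $\rdiag$ by its image under $\pi$. Choose a basis of $L_F$ whose first vector spans $\Fil^+L_F$, so that $\End(L_F)=M_2(R)$. Omitting the twist by $\chi$, the filtrations of \cite{Pal} over $R$ are as follows, where $y$ and $z$ range over $R$.
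\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & \text{lattice} & \Fil^+\text{ for $\chi$ even} & \Fil^+\text{ for $\chi$ odd}\\ \hline
\rdiag & M_2(R) & \smat{y}{z}{0}{0} & \smat{y}{z}{0}{0}\\
\rthree & \Ad^0(L_F) & \smat{0}{z}{0}{0} & \smat{y}{z}{0}{-y}\\
\rone & R & R & 0
\end{array}
\]
Since $\rho_F$ is odd, all four representations satisfy \eqref{crit}.

We need the classical fact that $\Sel_{\rone}(\Q)^\vee$ is torsion. Let $E$ be the field cut out by $\chi$. Iwasawa proved that the Galois group of the maximal unramified abelian pro-$p$ extension of $E\Q_\infty$ is a finitely generated torsion module over $\Z_p[[\Gal(E\Q_\infty/E)]]$. If $E$ is totally real, the same is true with ramification allowed above $p$. See \cite{Iwa} or \cite[Chapter XI]{NSW}. Allowing ramification above $\Sigma_0$ adds only finitely many procyclic inertia groups. Use the first statement for odd $\chi$ and the second for even $\chi$. By Shapiro's lemma and restriction to $E\Q_\infty$, which has finite kernel, the Selmer group of $\chi\kappa^{-1}$ over $\cO[[\Gamma]]$ is killed by a non-zero element of $\cO[[\Gamma]]$. The compact torsion-free $\cO$-module $R$ is a product of copies of $\cO$. So $\Sel_{\rone}(\Q)$ is a direct sum of copies of that Selmer group, and the same element kills it.

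\subsection{Proof of Theorem \ref{thm:fac}}\label{sec:facproof}
Consider the exact sequence of $G_\Sigma$-modules
\begin{align*}
&0\to\Ad^0(L_F)\to M_2(R)\xrightarrow{\ \tr\ }R\to0&&\text{if $\chi$ is even},\\
&0\to R\to M_2(R)\xrightarrow{\ X\mapsto X-\frac12\tr X\ }\Ad^0(L_F)\to0&&\text{if $\chi$ is odd}.
\end{align*}
The table shows that it restricts to a short exact sequence of the submodules $\Fil^+$. It therefore induces one on the quotients by $\Fil^+$. All these modules are free, and forming continuous cochains is exact on discrete modules. So we obtain a short exact sequence of complexes with $\cC_{\rdiag}$ in the middle and with $\cC_{\rthree}$ and $\cC_{\rone}$ at the ends.

By Proposition \ref{prop:compare} with $\fp=0$, the module $\Sel_\rho(\Q)^\vee$ is torsion exactly when every $H^i(\cC_\rho)^\vee$ is torsion, and then $\Delta(\rho)=\sum_i(-1)^{i+1}\Div\big(H^i(\cC_\rho)^\vee\big)$. This is the case for $\rone$. The long exact cohomology sequence shows that it is the case for $\rdiag$ if and only if it is for $\rthree$, and that then
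\[
\Delta(\rdiag)=\Delta(\rthree)+\Delta(\rone).
\]
The groups $H^0(G_\Sigma,D_\rho)$ and $\Loc(\nu,\rho)$ do not depend on the filtration, so they decompose as direct sums according to \eqref{eq:sum}. This gives the two remaining assertions.\qed

\section{The local factors away from $p$}\label{sec:loc}

Fix $\nu\in\Sigma_0$. Let $t\colon I_\nu\to\Z_p(1)$ be the tame character. It is surjective, and its kernel has profinite order prime to $p$.

\subsection{Euler factors}
In the setting of \S\ref{sec:setup}, put $\cL^*=\Hom_\cR(\cL,\cR(1))$. Let $e_\nu(\varrho)\in\Frac(\Lambda)$ be the value at $X=\kappa(\Frob_\nu)$ of the polynomial
\[
\det\big(1-X\Frob_\nu\ \big|\ (\cL^*\otimes\Frac(\cR))^{I_\nu}\big).
\]
The element $\kappa(\Frob_\nu)$ has infinite order in $\Gamma$, so its powers are linearly independent over $\cR$. Hence $e_\nu(\varrho)\neq0$. The next lemma is the computation of Greenberg and Vatsal \cite[Proposition 2.4]{GV}, which is also used in \cite{Pal}.

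\begin{lemma}\label{lem:euler}
The $\Lambda$-module $\Loc(\nu,\varrho)^\vee$ is torsion, with divisor $\Div(e_\nu(\varrho))$.
\end{lemma}

\begin{proof}
Since $\ker t$ has order prime to $p$, we have $H^1(I_\nu,\cD)\cong\cD_{I_\nu}(-1)$. The dual of this is the finitely generated torsion-free module $\cM=(\cL^*\otimes_\cR\Lambda(\kappa))^{I_\nu}$. Thus $\Loc(\nu,\varrho)^\vee$ is the cokernel of $1-\Frob_\nu$ on $\cM$. As $\kappa$ is unramified at $\nu$, this endomorphism has determinant $e_\nu(\varrho)$. Apply \eqref{eq:det}.
\end{proof}

\subsection{Restriction to the diagonal}
An Euler factor commutes with specialization provided that the space of inertia invariants does not grow. For pure specializations this question is studied by Fouquet and Saha \cite{FS}. For the diagonal it is enough to observe that inertia at $\nu$ acts in the same way on the two copies of $F$. Put $K=\Frac(R)$ and $V_j=L_F\otimes_{i_j}\Frac(T)$ for $j=1,2$.

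\begin{lemma}\label{lem:inertia}
The representations $V_1$ and $V_2$ of $I_\nu$ are isomorphic.
\end{lemma}

\begin{proof}
We begin with Grothendieck's monodromy argument \cite[Appendix]{ST}. Identify $\Z_p(1)$ with $\Z_p$. Let $J_0\subset I_\nu$ be the kernel of the residual representation. The group $\rho_F(J_0)$ is pro-$p$, so $J_0$ acts through $t(J_0)\cong\Z_p$. Let $\sigma\in J_0$ map to a generator. Frobenius conjugates $\rho_F(\sigma)$ to $\rho_F(\sigma)^\nu$. So the eigenvalues of $\rho_F(\sigma)$ are roots of unity, and some power of it is unipotent. We get an open normal subgroup $J$ of $I_\nu$ and a matrix $N\in M_2(K)$ with $N^2=0$ such that
\[
\rho_F(g)=1+t(g)N\qquad\text{for all }g\in J.
\]

Suppose that $N=0$. Then $I_\nu$ acts through a finite group. The traces of its elements are integral over $\Z_p$, so they lie in $\cO$, on which $i_1$ and $i_2$ agree. Thus $V_1$ and $V_2$ are representations of a finite group in characteristic zero with the same character, and they are isomorphic.

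Suppose that $N\neq0$. Choose a basis of $L_F\otimes K$ in which $N=\smat{0}{1}{0}{0}$. Since $t$ is invariant under conjugation by $I_\nu$, the group $\rho_F(I_\nu)$ commutes with $N$. So $\rho_F(g)=\eta(g)(1+s(g)N)$ for homomorphisms $\eta\colon I_\nu\to K^\times$ and $s\colon I_\nu\to K$. On the subgroup $J$ of finite index we have $\eta=1$ and $s=t$. Hence $\eta$ has finite order and $s=t$ on all of $I_\nu$. In this basis, then, $I_\nu$ acts by matrices with entries in $\cO$, and these have the same images under $i_1$ and $i_2$.
\end{proof}

We extend $\pi$ to the map from the local ring $T[[\Gamma]]_{\ker(\pi)}$ onto its residue field $\Frac(R[[\Gamma]])$.

\begin{proposition}\label{prop:local}
The element $e_\nu(\rfour)$ is a unit of $T[[\Gamma]]_{\ker(\pi)}$, and $\pi(e_\nu(\rfour))=e_\nu(\rdiag)$.
\end{proposition}

\begin{proof}
Let $\fp$ be the kernel of $T\to R$. Then $T_\fp$ is a discrete valuation ring with residue field $K$. Let $\cL$ be the $T$-lattice that defines $\rfour$, and put $M=\cL^*\otimes_TT_\fp$ and $\overline M=M/\fp M$. The submodule $M^{I_\nu}$ is saturated in $M$, so there is a Frobenius-equivariant injection
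\begin{equation}\label{eq:inv}
M^{I_\nu}/\fp M^{I_\nu}\hookrightarrow\overline M^{I_\nu}.
\end{equation}
By Lemma \ref{lem:inertia}, the representations $\Hom(V_1,V_2)(\chi)$ and $\End(V_1)(\chi)$ of $I_\nu$ are isomorphic. On dualizing, this says that $M\otimes_{T_\fp}\Frac(T)\cong\overline M\otimes_{K,i_1}\Frac(T)$ as representations of $I_\nu$. Invariants commute with extension of the field of scalars, so the two sides of \eqref{eq:inv} have the same dimension. Therefore \eqref{eq:inv} is bijective, and $\det(1-X\Frob_\nu\mid M^{I_\nu})\in T_\fp[X]$ reduces to $\det(1-X\Frob_\nu\mid\overline M^{I_\nu})$. Now set $X=\kappa(\Frob_\nu)$, and recall that $e_\nu(\rdiag)\neq0$.
\end{proof}

\section{Theorem \ref{thm:spec}}\label{sec:final}

Part (a) is the first assertion of Proposition \ref{prop:minors}, for $\varrho=\rfour$ and $\varpi=\pi$. Part (d) follows from the same proposition with $\varpi$ the identity of $T$.

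For (b) and (c), let $\alpha$ and $\beta$ be the minors given by Proposition \ref{prop:minors} for $\varpi=\pi$, and put
\[
z=\tfour\cdot\frac{\beta}{\alpha}\cdot\prod_{\nu\in\Sigma_0}e_\nu(\rfour).
\]
By Lemma \ref{lem:euler}, $\Div(z)$ is the left side of \eqref{ES} minus the right side. So \eqref{ES} says that $z\in T[[\Gamma]]$. The elements $\alpha$, $\beta$ and $e_\nu(\rfour)$ are units of $T[[\Gamma]]_{\ker(\pi)}$. Hence $\tfour$ lies in this local ring, $\pi(\tfour)$ is defined, and Proposition \ref{prop:local} gives
\[
\pi(z)=\pi(\tfour)\cdot\frac{\pi(\beta)}{\pi(\alpha)}\cdot\prod_{\nu\in\Sigma_0}e_\nu(\rdiag).
\]
By Proposition \ref{prop:minors} and Lemma \ref{lem:euler}, $\Div(\pi(z))$ is the left side of \eqref{eq:ESpi} minus the right side. Since $\pi(z)\in R[[\Gamma]]$, this proves (b).

Finally, \eqref{ES} is an equality exactly when $z$ is a unit of $T[[\Gamma]]$, and \eqref{eq:ESpi} is an equality exactly when $\pi(z)$ is a unit of $R[[\Gamma]]$. These two conditions are equivalent because $\pi$ is a surjection of local rings. This proves (c).\qed

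\end{document}
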